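\documentclass[12pt]{article}
\usepackage[a4paper, total={5.9in, 8.4in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\BAlg}{\mathbf{BAlg}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{Partial elements and $Sh(B)$-valued models}
\author{Claude}
\date{Autonomous unpublished manuscript}
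\maketitle

\begin{abstract}
A local section of a sheaf $X$ on a Boolean algebra is the same as a global
section of $X+1$. We use this to give a short proof of the theorem of Lurie
($\kappa=\omega$) and Kanalas ($\kappa$ weakly compact) which identifies
$\Set$-valued $\kappa$-regular functors on a $(\kappa,\kappa)$-coherent
category with disjoint coproducts with its $Sh(B)$-valued models. The model
belonging to a functor $F$ consists of the fibres of $F(x+1)\to F(1+1)$.

The argument works for every regular $\kappa$, with $\kappa$-complete Boolean
algebras. Weak compactness is needed only to see that these algebras are
$(\kappa,\kappa)$-coherent.
\end{abstract}

\tableofcontents

\section{Introduction}

In categorical logic a theory is a category $\C$, and a model is a functor out
of $\C$ which preserves limits, images and unions. If a model takes values in
sheaves on a Boolean algebra $B$, then its global sections form a functor
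$\C\to\Set$ which still preserves limits and images, though usually not unions.
When $\C$ has disjoint coproducts, every such functor arises in this way, and it
determines both $B$ and the model.

For pretoposes this is due to Lurie (\cite[Lecture 16X, Theorem 11]{lurienotes},
\cite[Theorem 6.3.14]{ultra}), who works with pro-objects and Stone spaces. Mair
and Ye \cite[Theorems 5.10 and 5.20]{mairye} extend his result to
$\infty$-categories, again in the finitary setting, by comparing the
pro-completion with profinite sets carrying a model. The infinitary version is
due to Kanalas \cite[Theorem 4.6]{kanalas}: if $\kappa$ is weakly compact and
$\C$ is $(\kappa,\kappa)$-coherent with $\kappa$-small disjoint coproducts, then
taking global sections is an equivalence
\[
\Gamma:\ \C\downarrow Sh(\BAlg_{\kappa,\kappa})\longrightarrow\Reg_\kappa(\C,\Set).
\]
His proof builds from $F$ a new category $\C_F$, a 2-colimit of slices of $\C$.
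It establishes a universal property and the exactness properties of $\C_F$, and
then extracts the model from the complemented subobjects of $1$ in $\C_F$.

We will prove this theorem (Theorem \ref{main}) without constructing any
auxiliary category. The model can be read off from the values of $F$:
\[
B_F=F(1+1),\qquad
M_Fx(b)=\text{the fibre of }F(x+1)\to F(1+1)\text{ over }b .
\]
If $F=\C(z,-)$, then $B_F$ consists of the complemented subobjects of $z$ and
$M_Fx(b)$ is $\C(b,x)$, so the Boolean algebra axioms and the sheaf axioms are
elementary facts about $\C$. These axioms are expressed by equations, so they
pass to every $F$ which preserves $\kappa$-small limits. If $F=\Gamma N$, then
the formula returns $N$, because global sections of $Nx+1$ are local sections of
$Nx$.

Section 2 collects the definitions, and Sections 3 and 4 contain the proof. From
category theory it needs only the Yoneda lemma and the usual description of
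limits and epimorphisms of sheaves. It also gives a version of the theorem for
every regular $\kappa$, which we discuss in Section 5.

The ingredients are known. That $x+1$ classifies partial maps with complemented
domain is a basic fact about extensive categories, see \cite{cockettlack}.
Sheaves on a Boolean algebra are treated as algebraic structures in
\cite{bergman} and \cite{kudlaw}. Proposition \ref{transfer} is the usual
argument with a generic element. The proof that $\Gamma$ preserves epimorphisms
is Lurie's \cite[Lecture 16X, Proposition 9]{lurienotes}. The counting of
branches and the description of the global sections of $1+1$ appear in
\cite[Section 2 and Proposition 4.3]{kanalas}. Our contribution is to base the
whole equivalence on the displayed formula. No result of these works is assumed.

\section{An overview of the definitions}

Throughout, $\kappa$ is an infinite regular cardinal, and $\kappa$-small means of
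size $<\kappa$. It is \emph{weakly compact} if $2^\mu<\kappa$ for all
$\mu<\kappa$, and every tree of height $\kappa$ with $\kappa$-small levels has a
branch of length $\kappa$. We allow $\kappa=\omega$. The terminology below is
that of \cite{kanalas}; the tree axiom goes back to Esp\'indola \cite{espindola}.

\begin{definition}\label{coherent}
Call a rooted tree \emph{admissible} if every vertex has $<\kappa$ immediate
successors, every branch (maximal chain) has length $<\kappa$, and a vertex on a
limit level is determined by the vertices below it.

A category is \emph{$(\kappa,\kappa)$-coherent} if it has $\kappa$-small limits,
pullback-stable effective epi-mono factorizations and pullback-stable
$\kappa$-small unions, and satisfies the following \emph{tree axiom}. Let $T$ be
admissible with root $o$, and let $(x_t)$ be a diagram of shape $T^{op}$. Assume
that for non-maximal $t$ the maps $x_{t'}\to x_t$ from the immediate successors
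form an extremal epimorphic family, and that $x_t=\lim_{t'<t}x_{t'}$ on limit
levels. Then the maps $\lim_{t\in\beta}x_t\to x_o$, where $\beta$ runs over the
branches, form an extremal epimorphic family.

A functor is \emph{$\kappa$-lex} if it preserves $\kappa$-small limits,
\emph{$\kappa$-regular} if it also preserves effective epis, and
\emph{$(\kappa,\kappa)$-coherent} if it moreover preserves $\kappa$-small unions.
\end{definition}

In particular, a Boolean algebra is $(\kappa,\kappa)$-coherent iff it is
$\kappa$-complete (has $\kappa$-small meets and joins) and for every admissible
$T$ it satisfies:
\begin{itemize}
\item[$(*_T)$] if $b_t$ is the join of the $b_{t'}$ at the immediate successors
for non-maximal $t$, and $b_t=\bigwedge_{t'<t}b_{t'}$ on limit levels, then
$b_o=\bigvee_\beta\bigwedge_{t\in\beta}b_t$.
\end{itemize}

For a $\kappa$-complete Boolean algebra $B$ (possibly trivial), $Sh(B)$ is the
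category of sheaves for the topology of $\kappa$-small joins. The empty family
covers $\bot$. Thus a sheaf has exactly one section over $\bot$, and sections over
disjoint elements are always compatible. The least subsheaf has no sections over
any $b\neq\bot$. Limits of sheaves are pointwise, epis are effective, and a
family of maps is jointly epimorphic iff it is locally jointly surjective
\cite[Chapters III and IV]{mm}.

From now on $\C$ is a small $(\kappa,\kappa)$-coherent category with
$\kappa$-small disjoint coproducts. We write $\Reg_\kappa(\C,\Set)$ for the
category of $\kappa$-regular functors $\C\to\Set$ and natural transformations.

\begin{definition}
A \emph{model} is a pair $(B,N)$, where $B$ is a $\kappa$-complete Boolean
algebra and $N:\C\to Sh(B)$ is a $(\kappa,\kappa)$-coherent functor. A morphism
$(H,\nu):(B,N)\to(B',N')$ consists of a homomorphism $H:B\to B'$ preserving
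$\kappa$-small meets, and maps $\nu_{x,b}:Nx(b)\to N'x(Hb)$ natural in $x$ and
$b$.

Models form a category $\C\downarrow Sh(\BAlg_\kappa)$. Those for which $B$ is
$(\kappa,\kappa)$-coherent form the full subcategory
$\C\downarrow Sh(\BAlg_{\kappa,\kappa})$. The global sections functor is given by
$\Gamma N(x)=Nx(\top)$ and $\Gamma(H,\nu)_x=\nu_{x,\top}$.
\end{definition}

\section{Partial elements of a lex functor}

Let $F:\C\to\Set$ be $\kappa$-lex. An arrow $\prod_i x_i\to y$ out of a
$\kappa$-small product induces an operation $\prod_iFx_i\to Fy$, and natural
transformations commute with these operations. By a \emph{condition} on a
$\kappa$-small tuple of variables we mean a $\kappa$-small set of equations
between terms built from such operations.

\begin{proposition}\label{transfer}
Let $\varphi(\vec s)$ and $\psi(\vec s,\vec t\,)$ be conditions. If the statement
\[
\forall\vec s\ \big(\varphi(\vec s)\Rightarrow\exists\vec t\ \psi(\vec s,\vec t\,)\big)
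\]
holds in every representable functor $\C(z,-)$, then it holds in every
$\kappa$-lex $F:\C\to\Set$. (The tuple $\vec t$ may be empty, so this covers
identities, implications and uniqueness statements.)
\end{proposition}

\begin{proof}
By forming products we may assume that $\vec s$ is one variable $s$ of sort $x$,
and that $\varphi$ is one equation $f(s)=g(s)$. Let $e:z\to x$ be the equalizer of
$f$ and $g$. Then $e\in\C(z,x)$ satisfies $\varphi$, so it has a witness $\vec t$
in $\C(z,-)$. If $s\in Fx$ satisfies $\varphi$, then $s=Fe(a)$ for some $a\in Fz$.
The natural transformation $\C(z,-)\Rightarrow F$ corresponding to $a$ takes $e$
to $s$, hence it takes $\vec t$ to a witness for $s$.
\end{proof}

For representable functors we need two elementary facts about $\C$.

\begin{proposition}\label{sub}
Let $(u_i)_{i<\gamma}$, $\gamma<\kappa$, be subobjects of $z\in\C$.
\begin{itemize}
\item[i)] Maps $f_i:u_i\to x$ which agree on pairwise intersections have a unique
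common extension to $u=\bigcup_iu_i$.
\item[ii)] If every $u_i$ is complemented, then so are $\bigcap_iu_i$ and
$\bigcup_iu_i$.
\end{itemize}
\end{proposition}

\begin{proof}
$i)$ The equalizer of two extensions contains every $u_i$, which gives
uniqueness. Let $G\subseteq u\times x$ be the union of the graphs $G_i$ of the
$f_i$. Then $G\times_uG$ is the union of the $G_i\times_uG_j$, on each of which
the two projections to $G$ agree. So $G\to u$ is monic. Every $u_i$ factors
through it, so it is invertible, and $G$ is the graph of an extension.

$ii)$ Put $v_j=\bigcap_{i<j}u_i$ for $j\leq\gamma$. Apply the tree axiom to the
chain $(v_j)_{j\leq\gamma}$, with an extra leaf $v_j\cap\neg u_j$ attached to
$v_j$ for each $j<\gamma$. It shows that $\bigcap_iu_i$ and $\bigcup_i\neg u_i$
cover $z$. They are disjoint, since unions are pullback-stable, so they are
complementary. For unions replace $u_i$ by $\neg u_i$.
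\end{proof}

Write $\iota:x\to x+1$ and $*:1\to x+1$ for the coprojections. For $2=1+1$ we also
call them $\true$ and $\false$. By pulling back the two summands, an arrow
$s:z\to x+1$ gives a \emph{partial map}: a complemented subobject
$\dom s\subseteq z$ with a map $\dom s\to x$. By $i)$, each partial map comes from
a unique arrow, obtained by extending it by $*$ on the complement. In particular
$\C(z,2)$ is the set of complemented subobjects of $z$. By $ii)$ it is a
$\kappa$-complete Boolean algebra, with meets and joins computed in $Sub(z)$.

For $s\in\C(z,x+1)$, $b\in\C(z,2)$ and $f:x\to y$ we can form the domain $\dom s$,
the composite partial map $fs$, and the restriction $s\res b$ of $s$ to
$\dom s\cap b$. These operations are natural in $z$, as are the $\kappa$-small
Boolean operations. By the Yoneda lemma they are induced by arrows of $\C$: the
first two by ${!}+1:x+1\to2$ and $f+1$, and the third by an arrow
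$r:(x+1)\times2\to x+1$ which satisfies
\begin{equation}\label{r}
r(s,\true)=s,\qquad r(s,\false)=*,\qquad\text{and } r=\wedge\ \text{ when }x=1 .
\end{equation}
So all these operations are defined in any $\kappa$-lex $F$, where we use the same
notation. We think of $F(x+1)$ as the set of \emph{partial elements} of $Fx$.

\begin{proposition}\label{laws}
Let $F:\C\to\Set$ be $\kappa$-lex. All families below are $\kappa$-small.
\begin{itemize}
\item[i)] $F2$ is a $\kappa$-complete Boolean algebra.
\item[ii)] For $s\in F(x+1)$, $b,c\in F2$ and $f:x\to y$ we have
\begin{gather*}
\dom(s\res b)=\dom s\wedge b,\qquad s\res\dom s=s,\qquad
(s\res b)\res c=s\res(b\wedge c),\\
\dom(fs)=\dom s,\qquad (fs)\res b=f(s\res b).
\end{gather*}
\item[iii)] Let $s_i\in F(x+1)$ have domains $b_i$, and assume that
$s_i\res(b_i\wedge b_j)=s_j\res(b_i\wedge b_j)$ for all $i,j$. Then there is a
unique $s\in F(x+1)$ with $\dom s=\bigvee_ib_i$ and $s\res b_i=s_i$ for all $i$.
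\item[iv)] Let $x=\coprod_ix_i$, with coprojections $\iota_i$. For every
$s\in F(x+1)$ there are $s_i\in F(x_i+1)$ with $\dom s=\bigvee_i\dom s_i$ and
$s\res\dom s_i=\iota_is_i$.
\item[v)] If $\kappa$ is weakly compact, then $F2$ is $(\kappa,\kappa)$-coherent.
\end{itemize}
\end{proposition}

\begin{proof}
Each of $i)$--$iv)$ is a collection of statements of the form considered in
Proposition \ref{transfer}. (For $i)$, note that $b\leq c$ is the equation
$b\wedge c=b$, so being a least upper bound or a greatest lower bound is expressed
by identities and implications.) Hence we may assume $F=\C(z,-)$. Then $i)$ was
observed above, $ii)$ holds by the definition of the operations, and $iii)$ is
Proposition \ref{sub} $i)$. For $iv)$, the preimages of the $x_i$ are pairwise
disjoint and their union is $\dom s$. Each is therefore complemented in $z$, and
we let $s_i$ be the induced partial map to $x_i$.

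$v)$ Let $T$ be admissible. Its levels are $\kappa$-small by induction, using
regularity at successor steps and $2^\mu<\kappa$ at limit steps. It has no branch
of length $\kappa$, so its height is $<\kappa$. Thus $|T|<\kappa$, and there are
at most $2^{|T|}<\kappa$ branches. This makes $(*_T)$ an implication between
conditions, so Proposition \ref{transfer} applies again. In $\C(z,2)$ it holds by
the tree axiom for $\C$.
\end{proof}

\section{From regular functors to models and back}

\begin{definition}
For a $\kappa$-regular $F:\C\to\Set$ put
\[
B_F=F2,\qquad M_Fx(b)=\{s\in F(x+1):\dom s=b\}.
\]
The restriction map for $c\leq b$ is $s\mapsto s\res c$, and $f:x\to y$ acts by
$s\mapsto fs$.
\end{definition}

\begin{proposition}\label{there}
$F\mapsto(B_F,M_F)$ is a functor
$M_\bullet:\Reg_\kappa(\C,\Set)\to\C\downarrow Sh(\BAlg_\kappa)$, and
$\Gamma M_F\cong F$ naturally in $F$.
\end{proposition}

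\begin{proof}
By Proposition \ref{laws} $i)$--$iii)$, $M_F$ is a functor $\C\to Sh(B_F)$. We
check that it is $(\kappa,\kappa)$-coherent.

\emph{Limits.} The functor $\C\to\C/2$ taking $x$ to $x+1\to2$ preserves limits.
Indeed, the maps over $2$ from $b:z\to 2$ to $x+1$ are the maps from the subobject
$b\subseteq z$ to $x$, so this functor is a right adjoint. Applying $F$ and taking
the fibre over an element of $F2$ both preserve $\kappa$-small limits. So $M_F$
preserves them pointwise.

\emph{Effective epis.} If $f$ is an effective epi then so is $f+1$, as its image
contains both summands. Hence $F(f+1)$ is surjective. It commutes with $\dom$, so
$M_Ff$ is surjective at every $b$.

\emph{Unions.} Let $u=\bigcup_iu_i$ be a $\kappa$-small union. By Proposition
\ref{laws} $iv)$ the maps $M_Fu_i\to M_F(\coprod_iu_i)$ are locally jointly
surjective. Since $\coprod_iu_i\to u$ is an effective epi, so is its image under
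$M_F$. Therefore the $M_Fu_i$ cover $M_Fu$.

A natural transformation $\alpha:F\Rightarrow G$ commutes with all our operations.
So $\alpha_2:B_F\to B_G$ and the restrictions of the $\alpha_{x+1}$ to the fibres
form a morphism of models, functorially in $\alpha$. Finally, $\iota:x\to x+1$ is
the pullback of $\true:1\to2$ along ${!}+1$. Hence $F\iota$ is a bijection from
$Fx$ onto $M_Fx(\top)$, natural in $x$ and $F$.
\end{proof}

\begin{proposition}\label{back}
If $(B,N)$ is a model, then $\Gamma N$ is $\kappa$-regular and
$(B,N)\cong(B_{\Gamma N},M_{\Gamma N})$, naturally in $(B,N)$.
\end{proposition}

\begin{proof}
$\Gamma N$ is $\kappa$-lex because limits of sheaves are pointwise. If $f:x\to y$
is an effective epi, then a global section of $Ny$ lifts to $Nx$ over the members
of some cover $(b_i)_{i<\gamma}$ of $\top$, with $\gamma<\kappa$. Replacing $b_i$
by $b_i\wedge\neg\bigvee_{j<i}b_j$ makes the cover disjoint, and then the lifts
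glue to a global one. So $\Gamma N$ is $\kappa$-regular.

As $N$ preserves finite limits and unions, the subsheaves $Nx$ and $N1=\{*\}$ of
$N(x+1)$ are disjoint and cover it. For $b\in B$ and $s\in Nx(b)$ let
\[
[b,s]\in N(x+1)(\top)
\]
be the section which equals $s$ over $b$ and $*$ over $\neg b$. We claim that every
global section $t$ of $N(x+1)$ is uniquely of this form. Choose a $\kappa$-small
cover of $\top$ such that over each member $t$ either lies in $Nx$ or equals $*$,
and let $b$ be the join of the members of the first kind. Then $t|_b\in Nx(b)$. The
other members cover $\neg b$, so $t=[b,t|_b]$. If $[b,s]=[c,s']$, then over
$b\wedge\neg c$ this section lies in $Nx\cap N1$, which forces
$b\wedge\neg c=\bot$. By symmetry $b=c$, and then $s=s'$.

For $x=1$ we write just $[b]$; so $b\mapsto[b]$ is a bijection $B\to B_{\Gamma N}$.
The operations of $\Gamma N$ are given by
\[
\dom[b,s]=[b],\qquad f[b,s]=[b,Nf(s)],\qquad
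[b,s]\res[c]=[b\wedge c,\,s|_{b\wedge c}].
\]
The first two equations are immediate over $b$ and over $\neg b$. In the third,
the left side is the value of the sheaf map $Nr$. By \eqref{r} it equals $[b,s]$
over $c$ and $*$ over $\neg c$, and so does the right side.

For $x=1$ the third equation reads $[b]\wedge[c]=[b\wedge c]$. So $b\mapsto[b]$ is
an order isomorphism, hence an isomorphism of $\kappa$-complete Boolean algebras.
The three equations now say that $s\mapsto[b,s]$ is a bijection
$Nx(b)\to M_{\Gamma N}x([b])$, natural in $x$ and $b$. This is the required
isomorphism of models.

For naturality, take $(H,\nu):(B,N)\to(B',N')$. Since $\nu$ commutes with
restrictions and with the two coprojections, the section $\nu_{x+1,\top}[b,s]$
equals $\nu_{x,b}(s)$ over $Hb$ and $*$ over $H(\neg b)=\neg Hb$. That is,
\[
\nu_{x+1,\top}[b,s]=[Hb,\nu_{x,b}(s)].
\]
For $x=1$ this is the commutativity of the naturality square on Boolean algebras,
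and for general $x$ it is its commutativity on sections.
\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be an infinite regular cardinal, and let $\C$ be
$(\kappa,\kappa)$-coherent with $\kappa$-small disjoint coproducts. Then $\Gamma$
and $M_\bullet$ form an equivalence
\[
\Reg_\kappa(\C,\Set)\simeq\C\downarrow Sh(\BAlg_\kappa).
\]
If $\kappa$ is weakly compact, then the Boolean algebra of every model is
$(\kappa,\kappa)$-coherent, so they form an equivalence
\[
\Reg_\kappa(\C,\Set)\simeq\C\downarrow Sh(\BAlg_{\kappa,\kappa}).
\]
\end{theorem}

\begin{proof}
The first claim is Propositions \ref{there} and \ref{back}. The second follows from
$B\cong\Gamma N(2)$ and Proposition \ref{laws} $v)$.
\end{proof}

\begin{remark}
Our $M_\bullet$ is isomorphic to the functor of the same name in
\cite[Theorem 4.6]{kanalas}. There $\C_F$ is the filtered colimit of the slices
$\C/z$ over the elements $a\in Fz$. A local section of the model at $x$ is a
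complemented subobject of $1\in\C_F$ together with a map from it to the image of
$x$. Such a pair is represented by a partial map from $z$ to $x$ at some stage
$(z,a)$. So these pairs form the set $\colim_{(z,a)}\C(z,x+1)\cong F(x+1)$,
compatibly with domains and restrictions, and naturally in $x$ and $F$.
\end{remark}

\section{The role of weak compactness}

The last question of \cite{kanalas} asks for a version of the theorem without weak
compactness, and suggests working with sheaves on $\C_F$. The first half of
Theorem \ref{main} is a version of a different kind: the models are defined as
before, but $B$ is only required to be $\kappa$-complete. The following example
shows that this change cannot be avoided.

\begin{example}
Let $\kappa$ be strongly inaccessible but not weakly compact. Choose a tree $T$ of
height $\kappa$ with $\kappa$-small levels $T_\alpha$ and no branch of length
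$\kappa$. We can make it admissible by adding a root, and by inserting on each
limit level a new vertex for every set of predecessors which occurs there. Let $\C$
be a small category equivalent to that of $\kappa$-small sets, and put
\[
F=\colim_{\alpha<\kappa}\C(T_\alpha,-),
\]
using the projections from higher levels to lower ones. This functor is
$\kappa$-lex, being a $\kappa$-filtered colimit of representables. It is
$\kappa$-regular because surjections split.

The algebra $B_F=\colim_\alpha\mathcal P(T_\alpha)$ is non-trivial, as no level is
empty. The classes $b_t$ of the singletons $\{t\}$ satisfy the hypothesis of
$(*_T)$, and $b_o=\top$. If $\beta$ is a branch of length $\alpha$, then no vertex
of $T_\alpha$ lies above all of $\beta$, so $\bigwedge_{t\in\beta}b_t=\bot$. Thus
$(*_T)$ fails in $B_F$. By Proposition \ref{back}, $F$ is not the functor of global
sections of any model over a $(\kappa,\kappa)$-coherent Boolean algebra.
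\end{example}

\end{document}
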